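# Generation of arbitrarily large Schrödinger-cat states near the speed limit in qubit-oscillator systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how fast Schrödinger-cat states can be created in an oscillator with a fixed longitudinal coupling $g$ to a qubit, when only the qubit is driven and its Rabi frequency is bounded. We derive an exact speed limit that also covers ancillas, feedback, and postselection. Rectangular pulses attain this limit at weak coupling. A chirped drive stays within a constant factor of it for amplitudes $\alpha\ll(\omega_r/g)^2$, where $\omega_r$ is the oscillator frequency, whereas the known monochromatic scheme departs from linear growth by $\alpha\sim\omega_r/g$. Finally, at fixed coupling and drive strength, a frequency-modulated drive deterministically prepares a cat of any large amplitude in time $O(\alpha\ln\alpha)$, with an error that vanishes as the cat grows. This is optimal up to the logarithm, while every fixed periodic waveform needs a time of order $\alpha^2$ or more. All errors are bounded for the full Hamiltonian, without a rotating-wave approximation.

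## I. Introduction

Superpositions of well-separated coherent states probe the quantum-classical boundary and are resources for sensing and error correction. A standard way to make them is the conditional displacement $g\sigma_z(a+a^\dagger)$. By itself this interaction displaces an oscillator of frequency $\omega_r$ by at most $2g/\omega_r$, so the qubit must be driven for the displacement to accumulate.

Tian [1] showed that instantaneous $\pi$ pulses make the amplitude grow at the rate $2g/\pi$; see also Ref. [2]. Liao, Huang, and Tian [3] replaced the pulses by a finite sinusoidal drive and obtained the rate $0.4865g$ in the rotating-wave approximation (RWA). Later schemes reach larger or faster cats with an additional resource, such as a modulated coupling [2,4], a parametric drive [5], a drive on the oscillator [6], or ultrafast kicks [7].

Without such a resource, there is a basic obstacle. An oscillation of amplitude $\alpha$ shifts the qubit frequency by up to $4g\alpha$ and so detunes the drive. In trapped ions this is the breakdown of the Lamb-Dicke regime, which distorts and squeezes the cat [8]. For entangling gates it has been mitigated by extra sidebands and numerical optimization [9,10]. We know of no earlier determination of the best rate at finite drive strength, and of no scheme in this setting shown to reach arbitrary amplitudes in subquadratic time.

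In this paper, we find the best rate $v$ and construct drives that overcome the obstacle. With $\omega_r=1$, the results are as follows.

| Regime | Drive | Time | Error in norm |
|---|---|---|---|
| $\alpha\ll1/g$ | rectangular | $[1+o(1)]\alpha/v$ (optimal) | $O(g+g^2\alpha^2)$ |
| $\alpha\ll1/g^2$ | chirped | $O(\alpha/v)$ | $O(g+g^2\alpha)$ |
| $\alpha\to\infty$, $g$ fixed | frequency modulated | $O(\alpha\ln\alpha)$ | $O(\alpha^{-1/7})$ |

Section II sets up the model and shows why fixed waveforms fail. Section III proves the speed limit, and Sec. IV gives the three protocols. Dissipation and other couplings are treated in Secs. V and VI, followed by discussions and conclusions. Two longer derivations are in the appendices.

## II. System and Hamiltonian

We set $\hbar=\omega_r=1$ and take the model of Ref. [3] with a general waveform,

$$H(t)=a^\dagger a+g\sigma_z(a+a^\dagger)+\tfrac12u(t)\sigma_x,\qquad |u(t)|\le\Omega. \tag{1}$$

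The initial state is $|+\rangle|0\rangle$, where $\sigma_x|+\rangle=|+\rangle$. We write

$$\eta=2g,\quad X=a+a^\dagger,\quad Y=i(a^\dagger-a),\quad R=(-1)^{a^\dagger a},$$

and $D(\beta)=e^{\beta a^\dagger-\beta^*a}$. The parity $\Pi=\sigma_xR$ is conserved. "Error" means distance in norm up to a global phase, so the infidelity is at most its square. The letters $c,C$ denote positive constants that may change from line to line.

Let $P=D(g\sigma_z)$. The state $\psi_I=e^{i(a^\dagger a-g^2)t}P\psi$ evolves exactly under the bounded Hamiltonian

$$H_I(t)=\tfrac12u(t)\left[\sigma_+D(\eta e^{it})+\mathrm{H.c.}\right]. \tag{2}$$

At multiples of the period $2\pi$, we have $\psi=P^\dagger\psi_I$ up to a phase. For real $s$,

$$D(s)^\dagger D(\eta e^{it})D(s)=e^{i\varphi_s(t)}D(\eta e^{it}),\qquad\varphi_s(t)=2\eta s\sin t. \tag{3}$$

The phase $\varphi_s$ describes the detuning produced by a wave packet of amplitude $s$.

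An energy balance shows that no fixed waveform can overcome this detuning. Let $\mathrm{Var}(u)$ be the total variation of the drive, including switching it on and off. Since $d\langle H\rangle=\frac12\langle\sigma_x\rangle du$, the drive supplies an energy of at most $\mathrm{Var}(u)/2$. The undriven Hamiltonian equals $(a+g\sigma_z)^\dagger(a+g\sigma_z)-g^2$, so

$$\langle a^\dagger a\rangle^{1/2}\le g+\left[g^2+\tfrac12\mathrm{Var}(u)\right]^{1/2}. \tag{4}$$

A fixed periodic waveform of bounded variation, such as a sinusoid or a train of finite $\pi$ pulses, has $\mathrm{Var}(u)=O(T)$. It therefore needs a time $T\ge c\alpha^2$ to make a large cat with non-negligible fidelity.

For example, the resonant drive of Ref. [3] is $u=\Omega\cos(t/2)$ with $\Omega=1.5271$. Equation (4) gives $\langle a^\dagger a\rangle\lesssim0.243\,T$. The RWA law $\alpha=0.4865\,gT$ must then fail no later than $\alpha\approx1/(2g)$.

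## III. Speed limit

For the lower bound we allow more general controls. We replace $u\sigma_x/2$ by any bounded $H_c(t)$ acting on the qubit and on ancillas, subject only to

$$\|[H_c(t),\sigma_z]\|\le\Omega.$$

This includes drives of any phase and bandwidth. It also includes measurements of $\sigma_z$ or of the ancillas with feedback, since outcomes can be recorded coherently. The oscillator starts in its vacuum, and the protocol may end with any measurement of the qubit and ancillas. Define

$$v(\Omega)=\frac{2g}{\pi}\int_0^{\pi/2}\sin t\,\sin\!\left[\min(\Omega t,\tfrac\pi2)\right]dt
=\frac{2g}{\pi}\times\begin{cases}\dfrac{\Omega\cos(\pi\Omega/2)}{1-\Omega^2},&\Omega<1,\\[2mm]\dfrac{\Omega^2\cos[\pi/(2\Omega)]}{\Omega^2-1},&\Omega>1.\end{cases} \tag{5}$$

We have $v(1)=g/2$, $v(\infty)=2g/\pi$, and $v\le(2g/\pi)\min(\Omega,1)$.

**Theorem 1.** Suppose a protocol of duration $T$ yields, with probability $p$, an even or odd cat of amplitude $\alpha\ge1$ with fidelity $F$. Then for every $\mu>0$,

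$$v(\Omega+4\mu g)\,T\ \ge\ \alpha-4g-\mu-\frac{1}{4\mu}\ln\frac{3}{pF}. \tag{6}$$

*Proof.* We use an exponential weight, as in the Combes-Thomas method [11]. In the frame rotating with $a^\dagger a$, the Hamiltonian is $g\sigma_zX_t+H_c$, where $X_t=ae^{-it}+a^\dagger e^{it}$. Fix an angle $\vartheta$ and put $\chi=e^{\mu X_\vartheta}\psi$. This vector is well defined, because the Dyson series in $H_c$ involves only displacements of size at most $gT$.

From $[X_\vartheta,X_t]=2i\sin(t-\vartheta)$ we obtain

$$\dot\chi=-i(g\sigma_zX_t+H_c)\chi+2\mu g\sin(t-\vartheta)\,\sigma_z\chi .$$

Let $z$ be the mean of $\sigma_z$ in the normalized vector $\chi$. Then

$$\frac{d}{dt}\ln\|\chi\|=2\mu g\,z\sin(t-\vartheta),\qquad \dot z=\langle i[H_c,\sigma_z]\rangle+4\mu g(1-z^2)\sin(t-\vartheta).$$

The commutator is off diagonal in $\sigma_z$, so its mean is at most $\Omega\sqrt{1-z^2}$ in modulus. Hence $\arccos z$ is Lipschitz with constant $\Omega'=\Omega+4\mu g$. For any $t_0$ and $t\ge0$, it follows that

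$$|z(t_0+t)-z(t_0-t)|\le2\sin[\min(\Omega't,\pi/2)].$$

Divide $[0,T]$ into intervals of length $\pi$ centered on the zeros of $\sin(t-\vartheta)$, plus two end pieces. Each full interval contributes at most $\pi v(\Omega')/g$ to $\int z\sin(t-\vartheta)dt$, and each end piece at most 2. Since $\|\chi(0)\|=e^{\mu^2}$,

$$\|e^{\mu X_\vartheta}\psi(T)\|\le e^{\mu^2+2\mu h},\qquad h=v(\Omega')T+4g. \tag{7}$$

For $\beta=\alpha e^{i\vartheta}$ we have $\|e^{-\mu X_\vartheta}|\beta\rangle\|=e^{\mu^2-2\mu\alpha}$. Thus $\|\langle\beta|\psi(T)\rangle\|\le e^{2\mu^2-2\mu(\alpha-h)}$. Adding the two components of the cat, and using $2/(1-e^{-2\alpha^2})<3$, gives $pF\le3e^{4\mu^2-4\mu(\alpha-h)}$. This is Eq. (6). ∎

As $\alpha\to\infty$ with $pF$ fixed, the choice $\mu=\alpha^{-1/2}$ gives

$$T\ge[1-o(1)]\,\alpha/v(\Omega). \tag{8}$$

Equation (8) also holds at fixed $\alpha$ as $g\to0$, if the reduced state of the oscillator tends to an equal mixture of $|\pm\alpha\rangle$. Indeed, Fatou's lemma and Eq. (7) then give $\frac12e^{4\mu\alpha}\le\liminf e^{4\mu h}$ for every $\mu$, and we let $\mu\to\infty$.

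## IV. Generation of Schrödinger-cat states

### A. Weak coupling

Let $|y\rangle$ be the $+1$ eigenstate of $\sigma_y$. Our first target is the entangled state

$$|E_\alpha\rangle=\left(|y\rangle|\alpha\rangle+\sigma_x|y\rangle|-\alpha\rangle\right)/\sqrt2 .$$

As in Ref. [3], measuring $\sigma_x$ then leaves an even or odd cat.

**Theorem 2.** Fix $\Omega$ and let $\eta\le1$. Drives with $|u|\le\Omega$ prepare $|E_\alpha\rangle$ as follows.

(a) For $\eta\alpha\le c$, a rectangular drive takes the time $(\alpha/v)[1+O(\eta^2\alpha^2)]+O(1)$, with error $O(\eta+\eta^2\alpha^2)$.

(b) For any $\alpha$, a chirped drive takes a time of at most $C_0\alpha/v+2\pi$, with error $O(\eta+\eta^2\alpha)$.

Here $C_0$ is an absolute constant, and the other constants depend only on $\Omega$.

In each period we use a waveform with the echo symmetry

$$u(\pi-t)=u(t+\pi)=-u(t). \tag{9}$$

Let $\mathbf r(t)$ be the Bloch vector that starts at $(0,1,0)$ and evolves under $\frac12u(t)(\sigma_+e^{iA\sin t}+\mathrm{H.c.})$. Define

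$$m(u,A)=\int_0^{\pi/2}\dot r_z(t)\cos t\,dt. \tag{10}$$

This function is even in $A$, as conjugation by $\sigma_x$ shows. Its derivatives in $A$ are bounded uniformly in $A$.

Apply the waveform $u_n$ in period $n$, and set

$$s_0=0,\qquad A_n=2\eta s_n,\qquad s_{n+1}=s_n+2\eta\,m(u_n,A_n).$$

Appendix A proves that after $N$ periods the state is $|E_{s_N}\rangle$ with error at most

$$C\eta+C\sum_{n<N}\left[\eta^3+\eta^2|\partial_Am(u_n,A_n)|+\eta\|u_{n+1}-u_n\|_\infty\right]. \tag{11}$$

The derivative $\partial_Am$ measures the gradient of the force, which squeezes the wave packet. We stop when $s_N$ first reaches $\alpha$, which adds an error $O(\eta)$.

*Proof of (a).* On $[0,\pi/2]$, take $u=\Omega$ for $t<\pi/(2\Omega)$ and $u=0$ otherwise. Extend it by Eq. (9), and use it in every period.

At $A=0$ we have $r_z=\sin[\min(\Omega t,\pi/2)]$. Integrating Eq. (10) by parts gives $2\eta\,m(u,0)=2\pi v$. By evenness, $m(u,A)=m(u,0)+O(A^2)$ and $\partial_Am=O(A)$. This gives the stated time. Inserting $N=O(1+\alpha/\eta)$ into Eq. (11) gives the stated error. ∎

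*Proof of (b).* We cancel the squeezing at every amplitude. Take $u(t)=\mathrm{sgn}(\cos t)\,w(\sin t)$, with

$$w(x)=\lambda\left[\cos Ax-kf_A(x)\right],\qquad f_A(x)=(1+A^{-1})\,x\sin Ax, \tag{12}$$

and $f_0=x^2$. On $|x|\le1$, both $f_A$ and $\partial_Af_A$ are bounded uniformly in $A\ge0$.

Evaluate Eq. (10) at a second argument $A'$. The Bloch equations give

$$\dot r_z=u\left[r_y\cos(A'\sin t)+r_x\sin(A'\sin t)\right],$$

with $r_x$ and $r_y-1$ of order $\lambda^2$. Therefore

$$m(u,A')=\int_0^1w(x)\cos(A'x)\,dx+\lambda^3\mathcal R .$$

The remainder $\mathcal R$ is even in $A'$. By the Dyson series, it and its low-order derivatives in $A'$, $A$, and $k$ are uniformly bounded for bounded $k$ and $\lambda\le1$.

Let $(\cdot,\cdot)$ be the inner product on $[0,1]$. We impose $\partial_{A'}m=0$ at $A'=A$. After multiplication by $-(1+A^{-1})/\lambda$, this condition reads

$$(\cos Ax,f_A)-k\,(f_A,f_A)+\lambda^2\Psi(k,A)=0 .$$

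The function $\Psi$ and its first derivatives are bounded, including at $A=0$, because $\mathcal R$ is even. The coefficient $(f_A,f_A)$ is continuous and positive and tends to $1/6$ as $A\to\infty$, so it is bounded below. For $\lambda$ below an absolute constant, the implicit function theorem gives a bounded, uniformly Lipschitz solution $k(A)$. For this solution,

$$m=\lambda\left[(\cos Ax,\cos Ax)-\frac{(\cos Ax,f_A)^2}{(f_A,f_A)}+O(\lambda^2)\right].$$

The first two terms together are positive by the strict Cauchy-Schwarz inequality. Their sum is continuous in $A$ and tends to $1/2$. Hence $m\ge c\lambda$ uniformly.

Choose $\lambda=c'\min(\Omega,1)$ with $c'$ small enough that $|u|\le\Omega$, and use $A=A_n$ in period $n$. The speed $\eta m/\pi$ is then at least $v/C_0$. In Eq. (11) the middle term vanishes, and $\|u_{n+1}-u_n\|_\infty=O(\eta^2)$. The error is thus $O(\eta+N\eta^3)=O(\eta+\eta^2\alpha)$. ∎

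The response of finite-width $\pi$ pulses is familiar from magnetometry [12]. What Theorems 1 and 2(a) add is that no other control is faster.

### B. Arbitrary amplitude at fixed coupling

We now keep $\eta$ fixed. Let $j_n=e^{-\eta^2/2}L_n(\eta^2)$, where $L_n$ are the Laguerre polynomials, and assume

$$L_n(\eta^2)\ne\pm1\quad\text{for all }n\ge1. \tag{13}$$

This holds for every $\eta\le1/\sqrt2$, and so for every $g\le0.35$. To see this, use Sonine's argument [13]: the function $L_n^2+xL_n'^2/n$ equals 1 at $x=0$, and by Laguerre's equation its derivative is $(2x-1)L_n'^2/n$.

Moreover, $L_n(x)=O(n^{-1/4})$ uniformly on compact subsets of $(0,\infty)$ (Ref. [13], Theorem 8.22.1). Hence $j_n\to0$, and Eq. (13) excludes only a discrete set of larger couplings.

**Theorem 3.** Fix $\Omega>0$ and $\eta>0$ satisfying Eq. (13). For every sufficiently large $\alpha$, a drive with $|u|\le\Omega$ produces

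$$|+\rangle\otimes\left(|\alpha\rangle+|-\alpha\rangle\right)/\sqrt2$$

with error $O(\alpha^{-1/7})$ in time $O(\alpha\ln\alpha)$. No measurement is needed.

The idea is to trap the two components in phase-space wells and pull the wells apart. Engineering such wells by periodic driving and following them adiabatically was developed in Refs. [14,15], and the picture of phase-space tweezers is from Ref. [16]. Here the wells come from a single frequency-modulated tone on the qubit, and we control the error at any separation. The proof occupies the rest of this subsection.

**1. Reduction by parity.** A state with $\Pi=1$ has the form $(|{\uparrow}\rangle\xi+|{\downarrow}\rangle R\xi)/\sqrt2$. If $R\xi=\xi$, it equals $|+\rangle\xi$. On the oscillator vector $\xi$, the operator $P$ acts as $D(g)$, and Eq. (2) becomes

$$H_I=\tfrac12u(t)K(t),\qquad K(t)=D(\eta e^{it})R,\qquad K(t)D(s)=e^{-i\varphi_s(t)}D(-s)K(t). \tag{14}$$

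The task is therefore to take $|g\rangle$ to $D(g)\,\mathrm{cat}_\alpha$, where $\mathrm{cat}_s=(|s\rangle+|-s\rangle)/\sqrt2$. Averaging over a period gives

$$\frac1{2\pi}\int_0^{2\pi}K\,dt=\sum_n(-1)^nj_n|n\rangle\langle n| .$$

We also use van der Corput's bound $|\int_Ie^{i\nu\sin t}dt|\le C|\nu|^{-1/2}$, valid for all intervals $I\subset[0,2\pi]$ [17]. After an integration by parts, it gives for fixed $\beta$

$$\left\|\int_Ie^{\pm2i\varphi_s(t)}K(t)|\beta\rangle\,dt\right\|=O(s^{-1/2}). \tag{15}$$

**2. Three elementary operations.** Let $u=2\kappa b(t)$, with $b$ periodic and $\int_0^{2\pi}|b|\le2$, and put $B=\int_0^{2\pi}bK\,dt$. One period implements $e^{-i\kappa B}+O(\kappa^2)$ in operator norm. Thus $\theta/\kappa$ periods implement $e^{-i\theta B}+O(\theta\kappa)$, and the sign of $\theta$ can be reversed through $b$.

If $B$ acts on two vectors as a Hermitian $2\times2$ matrix up to a remainder, Duhamel's formula gives the corresponding rotation up to $\theta$ times that remainder. In each case below we take $\kappa$ of order $\tau$, small enough that $|u|\le\Omega$. Each operation then lasts a time $O(1/\tau)$.

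(i) Take $b=1/\tau$ on $[0,\tau]$ and zero elsewhere. For real $\beta$, the operator $B$ exchanges $|\beta\rangle$ and $|\eta-\beta\rangle$ up to $O[\tau(1+|\beta|)]$. So $\theta=\pi/2$ maps $|\beta\rangle$ to $|\eta-\beta\rangle$ with an error of this order. The window $[\pi,\pi+\tau]$ gives $|-\eta-\beta\rangle$ instead.

(ii) Take $b=\pi^{-1}\sin\varphi_s$. Equations (14) and (15) give
$$B|\pm s\rangle=\mp ij_0|\mp s\rangle+O(s^{-1/2}).$$
So $e^{i\pi B/(4j_0)}$ maps $|s\rangle$ to $\mathrm{cat}_s$, and its inverse maps back. The error is $O(\tau+s^{-1/2})$.

(iii) Take $b=(2/\tau)\sin\varphi_s$ on $[0,\tau]$ and zero elsewhere. In the same way, $B|s\rangle=-i|\eta-s\rangle$ and $B|\eta-s\rangle=i|s\rangle$, up to $O(\tau+s^{-1/2}/\tau)$. So $e^{i\pi B/4}$ maps $|s\rangle$ to $(|s\rangle+|\eta-s\rangle)/\sqrt2=D(g)\,\mathrm{cat}_{s-g}$, with an error of this order.

**3. The wells.** The main drive is the tone

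$$u(t)=\lambda\cos(2\eta s\sin t), \tag{16}$$

which follows the instantaneous qubit frequency. Its one-period propagator is

$$U=1-i\kappa V(s,\lambda),\qquad\kappa=\pi\lambda/2,\qquad V=M(s)+O(\lambda).$$

With $|s,n\rangle=D(s)|n\rangle$, Eq. (14) gives

$$M(s)=\frac1\pi\int_0^{2\pi}K\cos\varphi_s\,dt=\sum_n(-1)^nj_n\left(|s,n\rangle\langle-s,n|+\mathrm{H.c.}\right). \tag{17}$$

The operator $V$ is analytic in $(s,\lambda)$. It is uniformly bounded for $|\mathrm{Im}\,s|\le1$ and $|\lambda|\le1$, because $K$ is unitary and $|\cos\varphi_s|\le\cosh2\eta$.

By Eq. (13), $j_0$ lies at a distance $\Delta>0$ from the set consisting of $0$, $-j_0$, and $\pm j_n$ for $n\ge1$. The terms $n\ge n_*$ in Eq. (17) have total norm at most $2\sup_{n\ge n_*}|j_n|$, which is small for large $n_*$. The finitely many remaining vectors $|\pm s,n\rangle$ become orthonormal as $s\to\infty$. Consequently, for real $s\ge s_*$, the operator $M(s)$ has one simple eigenvalue within $\Delta/10$ of $j_0$ and no other spectrum within $9\Delta/10$. Also, Eq. (15) gives

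$$(M-j_0)\,\mathrm{cat}_s=O(s^{-1/2}).$$

Choose $\rho,\lambda_0\le1/2$ so small that $\|V(s,\lambda)-M(\mathrm{Re}\,s)\|\le\Delta/10$ on the domain

$$\mathcal D=\{\mathrm{Re}\,s>s_*,\ |\mathrm{Im}\,s|<2\rho,\ |\lambda|<\lambda_0\}.$$

The resolvent of $V$ is then uniformly bounded on the circle $|\zeta-j_0|=\Delta/2$. This circle encloses one simple eigenvalue $\nu_0$, with $|\nu_0-j_0|\le\Delta/5$. Contour integration [18] shows that its projector $\mathcal P$ and its reduced resolvent $Z=(V-\nu_0)^{-1}(1-\mathcal P)$ are analytic and bounded on $\mathcal D$.

Continue $|s\rangle=e^{-s^2/2+sa^\dagger}|0\rangle$ to complex $s$, where its norm is $e^{(\mathrm{Im}\,s)^2}$. Define the eigenvector $\Phi=\mathcal P\,\mathrm{cat}_s$. The same contour gives $\|\Phi-\mathrm{cat}_s\|\le C\|(V-j_0)\,\mathrm{cat}_s\|$. After shrinking $\mathcal D$ if necessary, $\Phi$ therefore has bounded derivatives and $\|\Phi\|\ge1/2$ throughout $\mathcal D$. For real parameters,

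$$\Phi(s,\lambda)=\mathrm{cat}_s+O(s^{-1/2}+\lambda). \tag{18}$$

All these bounds are independent of the separation of the wells.

**4. Moving the wells.** Let the path $(s(z),\lambda(z))\in\mathcal D$ be analytic within a distance $\rho$ of a real interval $[z_0,z_N]$ and real on that interval. Suppose that $|\lambda|\ge\lambda_1$ and $|s'|+|\lambda'|\le2$ in this neighborhood. Use the parameters at $z_n=z_0+n\delta$ in period $n$, and put $q=\delta/\lambda_1$.

Appendix B proves that, for $q\le c$, the normalized vector $\Phi(z_0)$ is carried to the normalized vector $\Phi(z_N)$ with error at most

$$C\left[q(E_0+E_N)+Ne^{-c/q}\right]. \tag{19}$$

Here $E_n$ is the supremum of $|s'|+|\lambda'|$ over $|z-z_n|<\rho$.

**5. The protocol.** Put $\epsilon=\alpha^{-1/7}$, $s_f=\alpha+g$, and $\lambda_h=\min(\Omega,\lambda_0/3)$.

1. Alternate the two versions of operation (i), starting with the window at $\pi$. Each pair increases the amplitude by $2\eta$. Continue from $|g\rangle$ to $|s_i\rangle$ with $s_i\approx\epsilon^{-2}$. With $\tau=\epsilon^5$, the error is $O(s_i^2\tau)=O(\epsilon)$ and the time is $O(s_i/\tau)=O(\alpha)$.

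2. Apply operation (ii) with $\tau=\epsilon$. By Eq. (18), the state is now $\Phi(s_i,\epsilon)+O(\epsilon)$.

3. Raise $\lambda=e^z$ from $\epsilon$ to $\lambda_h$, with $\delta\approx\epsilon^2$. Then $q=O(\epsilon)$ and $N=O(\epsilon^{-2}\ln\epsilon^{-1})$, so Eq. (19) gives an error $O(\epsilon)$.

4. At $\lambda=\lambda_h$, move the wells along
$$s(z)=s_i+\ln\frac{1+e^z}{1+e^{z-L}},\qquad L=s_f-s_i,\qquad-\ln\alpha\le z\le L+\ln\alpha .$$
This path has $|s'|\le2$ for $|\mathrm{Im}\,z|\le1$. Its endpoints are within $O(1/\alpha)$ of $s_i$ and $s_f$, and $E_0,E_N=O(1/\alpha)$. Take $\delta\approx c_1/\ln\alpha$, so that $N=O(\alpha\ln\alpha)$. For a sufficiently small constant $c_1$, the error in Eq. (19) is $O(1/\alpha)$.

5. Lower $\lambda$ to $\epsilon$ as in step 3. The state is now $\mathrm{cat}_{s_f}+O(\epsilon)$.

6. Apply the inverse of operation (ii) and then operation (iii), both with $\tau=\epsilon$. Since $s_f^{-1/2}/\epsilon\le\epsilon$, the result is $D(g)\,\mathrm{cat}_\alpha+O(\epsilon)$.

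The errors add up to $O(\epsilon)$, and step 4 dominates the time. This proves Theorem 3. ∎

## V. The open-system case

Consider the master equation of Ref. [3], with damping rates $\gamma_q,\kappa_r$ and thermal occupations $\bar n_q,\bar n_r$. Let $\Gamma=\sum_kL_k^\dagger L_k$ be the sum over its jump operators. Let $\psi$ be the closed-system state, $\phi$ the unnormalized no-jump vector, and $\varrho\ge|\phi\rangle\langle\phi|$ the density matrix.

Put $d=1-\mathrm{Re}\langle\psi|\phi\rangle$ at time $T$, and $\mathcal E=\int_0^T\langle\psi|\Gamma|\psi\rangle dt$. Then

$$d=\tfrac12\,\mathrm{Re}\int_0^T\langle\psi|\Gamma|\phi\rangle dt,\qquad\int_0^T\langle\phi|\Gamma|\phi\rangle dt=1-\|\phi\|^2\le2d .$$

The Cauchy-Schwarz inequality gives $2d\le\mathcal E$, and so $\langle\psi|\varrho|\psi\rangle\ge1-\mathcal E$. The Heisenberg equation for $a$ gives $\langle a^\dagger a\rangle\le g^2t^2$. Hence

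$$1-\langle\psi|\varrho|\psi\rangle\le\left[\gamma_q(\bar n_q+1)+\kappa_r\bar n_r\right]T+\tfrac13\kappa_r(2\bar n_r+1)g^2T^3. \tag{20}$$

All three protocols retain their fidelity when the right-hand side is small.

## VI. Other types of qubit-oscillator coupling

Exchanging $\sigma_x$ and $\sigma_z$ covers a transverse coupling with a modulated qubit splitting. A static term $\omega_q\sigma_z/2$ in Eq. (1) is removed exactly in a rotating frame if the drive is $\frac12u(\sigma_+e^{-i\omega_qt}+\mathrm{H.c.})$.

Equation (2) is also the Hamiltonian of a trapped ion in a resonant running wave with Lamb-Dicke parameter $\eta$. The protocols thus apply there, arbitrarily far outside the Lamb-Dicke regime. In that case $P$ is absent, and step 6 can be omitted.

## VII. Discussions

At the peak drive $\Omega=1.5271$ used in Ref. [3], Eq. (5) gives $v=0.575g$. This is 18% above the best rate $0.4865g$ of that scheme. In the weak-coupling limit, amplitude $\alpha=2$ is reached at $T=3.48/g$, compared with $6.45/g$ at the detuned working point of Ref. [3]. By Theorem 1, no control of the same strength improves on this.

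The larger gain is in size. Theorem 2(b) extends linear growth from about $(\omega_r/g)^2$ quanta to any number much smaller than $(\omega_r/g)^4$, and Theorem 3 removes the ceiling. The price is bandwidth, since the tone (16) sweeps frequencies up to $4g\alpha$. This price cannot be avoided: by Eq. (4), any protocol of duration $O(\alpha\ln\alpha)$ needs a mean slew rate of at least $c\alpha/\ln\alpha$. In practice, the higher levels of the qubit will limit the usable bandwidth.

Theorems 2 and 3 are asymptotic, and we have neither optimized their constants nor evaluated them numerically. Those of Theorem 3 deteriorate as $\eta\to0$, where Theorem 2 is the more useful result. Whether the factor $\ln\alpha$ can be removed at fixed coupling remains open.

## VIII. Conclusions

We have determined the maximal rate at which a bounded qubit drive can grow a cat state through a fixed conditional displacement, and we have attained it at weak coupling. Fixed waveforms need at least quadratic time for large cats. Drives that track the qubit frequency prepare cats of arbitrary size deterministically, within a logarithm of the speed limit.

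## Appendix A: Derivation of Eq. (11)

In the frame displaced by $s$, with $A=2\eta s$, Eq. (2) becomes

$$H_A(t)=\tfrac12u(t)\left[\sigma_+e^{iA\sin t+i\eta(X\sin t-Y\cos t)}+\mathrm{H.c.}\right].$$

Equation (9) gives $H_A(t+\pi)=\sigma_yH_A(t)\sigma_y$. The one-period propagator is therefore $U=\sigma_yW\sigma_yW$, where $W$ propagates from 0 to $\pi$.

First replace $\eta X$ and $\eta Y$ by commuting numbers $x$ and $y$. Then Eq. (9) gives $H_{x,y}(\pi-t)=-H_{x,-y}(t)$, so that $W(x,-y)=W(x,y)^{-1}$ and $W(x,0)=1$. Hence

$$i\ln W=y\,\mathbf m(A+x)\cdot\boldsymbol\sigma+O(y^3).$$

Because $\partial_yH=\frac i2[H,\sigma_z]\cos t$, first-order perturbation theory gives

$$\mathbf m\cdot\boldsymbol\sigma=\tfrac12\int_0^\pi\dot\sigma_z(t)\cos t\,dt,$$

with $\sigma_z(t)$ in the Heisenberg picture at $x=y=0$. Since $\sigma_z(\pi-t)=\sigma_z(t)$, the component $m_y$ is the function $m$ of Eq. (10).

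Now restore the operators and expand in $\eta$ at fixed $u$ and $A$. As a formal series, $W=\exp(-i\eta G_1-i\eta^2G_2+\cdots)$. Operator ordering affects only the constant term of $G_2$, so

$$G_1=Y\,\mathbf m\cdot\boldsymbol\sigma,\qquad G_2=\tfrac12\{X,Y\}\,\partial_A\mathbf m\cdot\boldsymbol\sigma+G_0,$$

where $G_0$ is a Hermitian $2\times2$ matrix. Put $G_j'=\sigma_yG_j\sigma_y$ and $S=e^{i\eta G_1/2}$. Conjugation by $S$ turns $U$ into a symmetric product, in which the second-order commutator cancels:

$$S^{-1}US=e^{-i\eta(G_1+G_1')}-i\eta^2(G_2+G_2')+O(\eta^3).$$

Here $G_1+G_1'=2m\sigma_yY$. Likewise, $G_2+G_2'$ equals $\partial_Am\,\sigma_y\{X,Y\}$ plus a matrix that commutes with $\sigma_y$. On $|y\rangle$, that matrix contributes only a phase. Using $D(\beta)=e^{-i\beta Y}$ for real $\beta$, we obtain

$$US|y\rangle|0\rangle=e^{i\gamma}D(2\eta m)\,S|y\rangle|0\rangle+O\!\left(\eta^2|\partial_Am|+\eta^3\right) \tag{A1}$$

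with $\gamma$ real.

The remainder is a norm bound, uniform in $A$. The $k$th Dyson term is a product of $k$ displacements of size $\eta$, and $A$ enters it only through phases. Its third $\eta$ derivative, applied to the vacuum together with the factors $S^{\pm1}$, is bounded by a polynomial in $k$ times $(\pi\Omega)^k/k!$. These bounds are summable, so Taylor's theorem applies.

Between successive periods, $A$ changes by $O(\eta^2)$. The vector $S|y\rangle|0\rangle$ therefore changes by $O(\eta^3+\eta\|u_{n+1}-u_n\|_\infty)$. At the two ends, removing $S$ and $P$ costs $O(\eta)$, since both commute with real displacements.

Iterating Eq. (A1) now shows that $|y\rangle|0\rangle$ evolves into $|y\rangle|s_N\rangle$ with the error (11). Finally, $|+\rangle|0\rangle=(1+\Pi)|y\rangle|0\rangle/(1+i)$, and $\Pi$ is conserved. The initial state $|+\rangle|0\rangle$ thus evolves into $|E_{s_N}\rangle$ with an error of the same order.

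## Appendix B: Derivation of Eq. (19)

We adapt the iteration behind exponentially accurate averaging and adiabatic theorems [19,20] to discrete time [21].

Write $\mathcal P=\Phi\,\ell$, where $\ell$ is a bounded analytic linear functional, and let $\nabla f(z)=f(z+\delta)-f(z)$. We seek $\psi=\Phi+\chi$ and $\mu=1-i\kappa(\nu_0+\nu)$ such that $U(z)\psi(z)\approx\mu(z)\psi(z+\delta)$. With $x=(\chi,\nu)$, direct substitution gives

$$U\psi-\mu\psi(z+\delta)=-i\kappa\left[(V-\nu_0)\chi-\nu\Phi-\mathcal F(x)\right], \tag{B1}$$

where

$$\mathcal F(x)=\nu\chi+(i/\kappa+\nu_0+\nu)\,\nabla(\Phi+\chi).$$

Define $x_0=0$ and $x_{k+1}=\big(Z\mathcal F(x_k),\,-\ell\mathcal F(x_k)\big)$. For $x=x_k$, the bracket in Eq. (B1) equals $\mathcal F(x_{k-1})-\mathcal F(x_k)$.

Fix $z_n$, and let $\|\cdot\|_k$ be the supremum norm on the disk of radius $\rho/2-k\Lambda q$ around it. The constant $\Lambda\ge2$ is chosen below. Since $\Lambda q\ge2\delta$, Cauchy's estimate gives

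$$\|\kappa^{-1}\nabla f\|_{k+1}\le\frac C\Lambda\|f\|_k .$$

We also have $\|\kappa^{-1}\nabla\Phi\|_0\le CqE_n$, and hence $\|x_1\|_1\le CqE_n$.

As long as the iterates are $O(q)$, subtracting two successive values of $\mathcal F$ gives

$$\|x_{k+1}-x_k\|_{k+1}\le C\|\mathcal F(x_k)-\mathcal F(x_{k-1})\|_{k+1}\le C'\left(q+\Lambda^{-1}\right)\|x_k-x_{k-1}\|_k .$$

Choose $\Lambda$ large and then $q$ small, so that the last factor $C'(q+\Lambda^{-1})$ is at most $1/2$. By induction, $\|x_k\|_k\le2CqE_n$, and the differences decrease geometrically.

We stop at $k=\lfloor\rho/(4\Lambda q)\rfloor$. At every $z_n$ we then have

$$\|U(z_n)\psi(z_n)-\mu(z_n)\psi(z_{n+1})\|\le Ce^{-c/q},\qquad\|\psi(z_n)-\Phi(z_n)\|\le CqE_n .$$

The norms of the vectors $\psi(z_n)$ are bounded above and below, and $U(z_n)$ is unitary. After normalizing these vectors, we may therefore replace each multiplier by a pure phase at a further cost of $Ce^{-c/q}$. Adding the $N$ residuals and the two endpoint errors gives Eq. (19).
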